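# Sharp inviscid limit and critical smallness of the solenoidal velocity for the compressible Navier–Stokes–Riesz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the repulsive compressible Navier–Stokes–Riesz system in $\mathbb R^3$ with exponent $0<s<1$ and viscosity $0<\varepsilon\le1$. We construct global solutions when the density perturbation and the potential velocity are small independently of $\varepsilon$, and the solenoidal velocity is small compared with $\varepsilon$ in the critical space $B^{1/2}_{2,1}$ alone. The initial vorticity may therefore be arbitrarily large. For smooth solenoidal data of size $O(\varepsilon)$, the solutions converge to the irrotational Euler–Riesz flow at the rate $O(\varepsilon)$, uniformly for all time. This rate is optimal for every nontrivial limit. We also obtain the $L^2$ decay rate $(1+\varepsilon t)^{-\vartheta/2}$, uniformly in $\varepsilon$, for $0<\vartheta\le3/2$.

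## 1. Introduction and Main Results

### 1.1. Introduction

A viscous barotropic fluid with repulsive Riesz interaction is governed by
$$
\begin{cases}
\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u^\varepsilon)=0,\\
\partial_t(\rho^\varepsilon u^\varepsilon)+\operatorname{div}(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla P(\rho^\varepsilon)+\rho^\varepsilon\nabla\phi^\varepsilon=\varepsilon\mathcal Lu^\varepsilon,\\
(-\Delta)^s\phi^\varepsilon=\rho^\varepsilon-1,\qquad(\rho^\varepsilon,u^\varepsilon)|_{t=0}=(\rho_0,u_0),
\end{cases}\tag{1.1}
$$
on $(0,\infty)\times\mathbb R^3$, where $0<s<1$ and $0<\varepsilon\le1$. We use the normalization of [14]: $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\mathcal Lu=\Delta u+\nabla\operatorname{div}u$. The data may depend on $\varepsilon$. The case $\varepsilon=0$ is the Euler–Riesz system.

At fixed viscosity, global solutions near $(1,0)$ were obtained in the Coulomb case $s=1$ in [9, 10]. Xu and Zhang [16] recently treated Riesz interactions and proved optimal decay rates. These arguments rest on dissipation, so the admissible data shrink with $\varepsilon$. For $\varepsilon=0$, dispersion yields small global irrotational solutions. This is due to Guo [5] for $s=1$ and to Choi, Jung and Lee [3] for $0<s<1$. Rousset and Sun [11] joined the two regimes for $s=1$, assuming that the solenoidal velocity is $O(\varepsilon)$ in $H^3$.

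The closest work is that of Świerczewska-Gwiazda, Xu and Zhang [14]. They proved global existence for $0<s<1$, again with solenoidal velocity $O(\varepsilon)$ in $H^3$. They also obtained a global-in-time inviscid limit in $L^p$ at the rate $\varepsilon^{\lambda_s}$, where
$$\lambda_s=\frac{3(p-2)}{5p-6}\quad(s\le\tfrac12,\ 6<p<12),\qquad\lambda_s=\frac{4(p-2)}{7p-8}\quad(s>\tfrac12,\ 8<p<16).$$
In all cases $\lambda_s<5/9$. Their $L^2$ decay rate is $(1+\varepsilon^\Upsilon t)^{-\vartheta/2}$, for $\vartheta\le1/2$ and an exponent $\Upsilon\ge1$. We weaken the smallness assumption, find the exact rate of convergence, and improve the decay estimate.

Let $\Lambda=(-\Delta)^{1/2}$, let $\mathcal P$ be the Leray projector, and let $\mathcal P^\perp=\mathrm{Id}-\mathcal P$. We write $B^\sigma=B^\sigma_{2,1}$ and $\dot B^\sigma=\dot B^\sigma_{2,1}$. Put $\alpha_s=3/2$ for $s\le1/2$ and $\alpha_s=4/3$ for $s>1/2$. Fix $p<\infty$, an integer $k$ and a real number $m$ with
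$$\beta:=\alpha_s(1-2/p)>1,\qquad k\ge5,\qquad 3/2\le m\le k-5/2.\tag{1.2}$$
Thus $p>6$, respectively $p>8$. With $\varrho^\varepsilon=\rho^\varepsilon-1$ and $\varrho_0=\rho_0-1$, set
$$U^\varepsilon=(\varrho^\varepsilon,\Lambda^{-s}\varrho^\varepsilon,u^\varepsilon),\qquad U_0=(\varrho_0,\Lambda^{-s}\varrho_0,\mathcal P^\perp u_0),\qquad E_\varepsilon=\varepsilon+\|\mathcal Pu_0\|_{B^m}.$$
Note that $\Lambda^{-s}\varrho^\varepsilon=\Lambda^s\phi^\varepsilon$.

**Theorem 1.1.** *There is $\delta_0=\delta_0(s,\gamma,p,k,m)>0$ with the following property. Let $0<\varepsilon\le1$ and $\delta\le\delta_0$, and assume*
$$\|U_0\|_{H^{k+11}}+\|U_0\|_{W^{k+3,p'}}\le\delta,\tag{1.3}$$
$$\mathcal Pu_0\in B^m,\qquad\|\mathcal Pu_0\|_{B^{1/2}}\le\delta\varepsilon.\tag{1.4}$$
*Let $l$ be an integer with $0\le l\le m-3/2$.*

**(i) Existence.** *System (1.1) has a unique global solution with $U^\varepsilon\in C([0,\infty);B^m)$, $\varrho^\varepsilon\in C([0,\infty);B^{m+1})$ and $u^\varepsilon\in L^1_{\rm loc}([0,\infty);B^{m+2})$. Moreover, $\int_0^\infty\|\nabla u^\varepsilon\|_{L^\infty}dt\lesssim\delta$.*

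**(ii) Inviscid limit.** *The Euler–Riesz system has a global irrotational solution $\widetilde U$ with initial value $U_0$, and for $p\le q\le\infty$,*
$$\sup_{t\ge0}\|(U^\varepsilon-\widetilde U)(t)\|_{W^{l,q}}\lesssim E_\varepsilon.\tag{1.5}$$
*If $U_0\ne0$ is independent of $\varepsilon$ and $\mathcal Pu_0$ is bounded in $B^m$, then*
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\sup_{0\le t\le1}\|(U^\varepsilon-\widetilde U)(t)\|_{L^q}>0.\tag{1.6}$$

**(iii) Decay.** *Let $0<\vartheta\le3/2$, $\|U_0\|_{\dot B^{-\vartheta}_{2,\infty}}\le M$ and $\mathcal Pu_0\in\dot B^{-\vartheta}_{2,\infty}$. Define*
$$E_{\varepsilon,\vartheta}=\varepsilon^{1-2\vartheta/3}+\|\mathcal Pu_0\|_{B^m\cap\dot B^{-\vartheta}_{2,\infty}},\qquad r_\varepsilon(t)=\min\{E_\varepsilon,\ E_{\varepsilon,\vartheta}(1+\varepsilon t)^{-\vartheta/2}\}.$$
*Then, with constants that also depend on $M$ and $\vartheta$,*
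$$
\begin{aligned}
\|U^\varepsilon(t)\|_{B^m}&\lesssim(1+\varepsilon t)^{-\vartheta/2}+r_\varepsilon(t),\\
\|\varrho^\varepsilon(t)\|_{B^m}&\lesssim(1+\varepsilon t)^{-(\vartheta+s)/2}+r_\varepsilon(t),\\
\|U^\varepsilon(t)\|_{W^{l,\infty}}&\lesssim(1+t)^{-\beta}+r_\varepsilon(t).
\end{aligned}\tag{1.7}
$$

**Remark 1.2.** In the notation of [14, Theorem 1.9], the hypotheses there imply (1.3) and (1.4) with $k=N_0-1$ and $m=N_1-1/2$. They also give $E_\varepsilon\lesssim\varepsilon$. For those data, (1.5) replaces $\varepsilon^{\lambda_s}$ by $\varepsilon$ in $W^{N_1-2,q}$, and (1.6) shows that no better rate is possible. We need neither the $L^1$ assumption of [14] nor an upper bound on $p$.

**Remark 1.3.** The quantity $\varepsilon^{-1}\|\mathcal Pu_0\|_{\dot B^{1/2}}$ is a scale-invariant Reynolds number, and (1.4) restricts no higher norm. For example, take $\mathcal Pu_0=c\delta\varepsilon\lambda w_0(\lambda x)$, with $w_0\neq0$ a divergence-free Schwartz field. This is admissible for every $\lambda\ge1$, and its vorticity has size $\delta\varepsilon\lambda^2$. For $\lambda=\varepsilon^{-3/4}$ the vorticity diverges as $\varepsilon\to0$, while (1.5) with $m=3/2$ still gives uniform convergence at the rate $\varepsilon^{1/4}$.

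**Remark 1.4.** If $\mathcal Pu_0$ is merely bounded in $B^m\cap\dot B^{-\vartheta}_{2,\infty}$, then $\|U^\varepsilon\|_{B^m}\lesssim(1+\varepsilon t)^{-\vartheta/2}$. Thus $\Upsilon=1$, and $\vartheta$ may be as large as $3/2$. If $\mathcal Pu_0$ is $O(\varepsilon)$ in that space, then $r_\varepsilon\lesssim\min\{\varepsilon,(1+t)^{-\vartheta/2}\}$ for $\vartheta\le6/7$; in [14] this bound is obtained for $\vartheta\le1/2$. Our $L^2$-based norm $B^{N_1-1/2}$ is half a derivative below the one used there. At fixed viscosity, [16] gives finer information on higher derivatives and on the density.

We use the splitting of Rousset and Sun [11]. Put $K(\rho)=\rho^{\gamma-2}$, and consider first
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\varrho=\rho-1,\\
\partial_tu+u\cdot\nabla u+K(\rho)\nabla\varrho+\nabla\Lambda^{-2s}\varrho=\varepsilon\mathcal Lu,\\
(\rho,u)|_{t=0}=(\rho_0,\mathcal P^\perp u_0).
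\end{cases}\tag{1.8}
$$
The vorticity solves a linear homogeneous equation with zero data, so $u$ stays irrotational. Write $U=(\varrho,\Lambda^{-s}\varrho,u)$, and introduce the weight
$$\omega(t)=(1+t)^{-\beta}+\varepsilon(1+\varepsilon t)^{-b},\qquad b=\min\{\beta,1+s/2\}>1.\tag{1.9}$$
The norms $\mathfrak B^{\alpha,\sigma}_r$ below are defined at the end of this section.

**Theorem 1.5.** *Assume (1.3), and let $0\le\varepsilon\le1$. Then (1.8) has a unique global solution, and*
$$\|U(t)\|_{\mathfrak B_2^{-1,k+10}}\lesssim\delta,\qquad\|U(t)\|_{\mathfrak B_p^{0,k}}\lesssim\delta\omega(t).\tag{1.10}$$
*For $0<\vartheta\le3/2$ and $0\le\alpha\le1$,*
$$\|\Lambda^\alpha U(t)\|_{H^k}\lesssim(\delta+\|U_0\|_{\dot B^{-\vartheta}_{2,\infty}})(1+\varepsilon t)^{-(\alpha+\vartheta)/2}.\tag{1.11}$$

By Bernstein's inequality and (1.3), $\|U_0\|_{\dot B^{-\vartheta}_{2,\infty}}\lesssim\delta$ whenever $0<\vartheta\le\vartheta_0:=3/2-3/p$. Note that $\vartheta_0>1$.

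The proof uses Shatah's normal form [12], as in [3, 5, 11, 14]. Unlike [11, 14], we build it from the *inviscid* phase. This produces quadratic errors with a factor $\varepsilon$, and the second term of (1.9) is designed to absorb them.

With $I(x)=-x/(1+x)$, the correction $(n,v)=(\rho^\varepsilon-\rho,u^\varepsilon-u)$ solves
$$
\begin{cases}
\partial_tn+\operatorname{div}(\rho v+nu+nv)=0,\\
\partial_tv+(u+v)\cdot\nabla v+v\cdot\nabla u+K(\rho+n)\nabla(\varrho+n)-K(\rho)\nabla\varrho\\
\qquad+\nabla\Lambda^{-2s}n-\varepsilon\mathcal Lv=\varepsilon I(\varrho+n)\mathcal L(u+v),\\
(n,v)|_{t=0}=(0,\mathcal Pu_0).
\end{cases}\tag{1.12}
$$

**Theorem 1.6.** *Assume (1.3) and (1.4). Then (1.12) has a unique global solution, and $V=(n,\Lambda^{-s}n,v)$ satisfies*
$$\sup_t\|V\|_{B^{1/2}}+\varepsilon\int_0^\infty\|\nabla v\|_{L^\infty}dt\lesssim\delta\varepsilon,\qquad\sup_t\big(\|V\|_{B^m}+\varepsilon\|n\|_{B^{m+1}}\big)\lesssim E_\varepsilon.$$
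*Under the assumptions of Theorem 1.1(iii), $\|V(t)\|_{B^m}\lesssim r_\varepsilon(t)$.*

Here we adapt Danchin's hybrid Besov estimates [4] to a background that is much larger than $\varepsilon$. The energy uses the density weight of [11] and an effective velocity of the kind found in [2, 4]. The passage from a negative norm to decay follows the ideas of [7, 15].

**Theorem 1.7.** *Assume (1.3). Let $U$ and $\widetilde U$ solve (1.8) with viscosities $\varepsilon$ and $0$. Then*
$$\sup_{t\ge0}\|(U-\widetilde U)(t)\|_{\mathfrak B_p^{0,k-2}}\lesssim\delta\varepsilon.$$

Energy estimates alone give an error $O(\varepsilon t)$. Since the two flows share one normal form, we can subtract the transformed equations. The growing error is then always multiplied by a factor that decays at least like $1/t$.

Apart from (1.6), Theorem 1.1 follows from Theorems 1.5–1.7 by writing $U^\varepsilon=U+V$. Indeed, $B^m$ and $\mathfrak B_p^{0,k-2}$ embed in $W^{l,q}$, and $H^k\subset B^m$. Also $\varrho=\Lambda^s(\Lambda^{-s}\varrho)$ and $\varepsilon(1+\varepsilon t)^{-b}\le r_\varepsilon(t)$.

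Sections 2, 3 and 4 prove Theorems 1.5, 1.6 and 1.7, and Section 4 also proves (1.6). Appendix A treats the phase functions. Appendix B collects the product estimates and the local theory. No theorem of [3] or [14] is assumed.

*Notations.* Implicit constants are independent of $\varepsilon$, $\delta$ and $t$, and $c>0$ denotes a small constant. We write $\|\cdot\|_r$ for the $L^r$ norm. The homogeneous Littlewood–Paley blocks $f_j=\Delta_jf$ are supported in $2^{j-1}\le|\xi|\le2^{j+1}$. With $j_+=\max(j,0)$ and $j_-=\min(j,0)$, set
$$\|f\|_{\mathfrak B_r^{\alpha,\sigma}}=\sum_j2^{\alpha j_-+\sigma j_+}\|f_j\|_r,\qquad[f]_{\sigma,r}=\sup_j2^{\sigma j_+}\|f_j\|_r,$$
$$\|f\|^\ell=\Big(\sum_{j<0}\|f_j\|_2^2\Big)^{1/2},\qquad\|f\|^h_\sigma=\sum_{j\ge0}2^{\sigma j}\|f_j\|_2.$$
Differential inequalities for norms are understood in integrated form.

## 2. Viscous Approximation of the Euler–Riesz System

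Define
$$a(r)=\sqrt{r^2+r^{2-2s}},\qquad G(x)=\frac{(1+x)^{\gamma-1}-1}{\gamma-1}-x,\qquad Z=\Lambda^{-1}a(\Lambda)\varrho+i\Lambda^{-1}\operatorname{div}u.$$
Since $u$ is irrotational, $\|Z_j\|_r\simeq\|U_j\|_r$ for all $j$ and $1\le r\le\infty$. System (1.8) becomes
$$\partial_tZ=(ia(\Lambda)+\varepsilon\mathcal A)Z+\mathcal N,\qquad\mathcal AZ=\Delta(Z-\bar Z),\tag{2.1}$$
where
$$\mathcal N=-a(\Lambda)\Lambda^{-1}\operatorname{div}(\varrho u)+i\Lambda\big(\tfrac12|u|^2+G(\varrho)\big).$$
The weight (1.9) satisfies $\omega(t/2)\simeq\omega(t)$ and
$$
\begin{gathered}
\int_0^\infty\omega\,dt\lesssim1,\qquad(1+t)\omega(t)\lesssim1,\qquad\min\{t,\varepsilon^{-1}\}\omega(t)\lesssim(1+\varepsilon t)^{-b},\\
\int_0^t(1+t-\tau)^{-\beta}\omega(\tau)\,d\tau\lesssim\omega(t).
\end{gathered}\tag{2.2}
$$
The last bound follows by splitting the integral at $t/2$.

### 2.1. Linear decay

Let $S_\varepsilon(t)$ be the real-linear semigroup generated by $ia(\Lambda)+\varepsilon\mathcal A$. Put $\|f\|_{\mathcal Y}=[f]_{k+3-3/p,\,p'}$. By Bernstein's inequality,
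$$\|f\|_{\mathcal Y}\lesssim\min\{\|f\|_{W^{k+3,p'}},[f]_{k+3,1}\}.$$

**Lemma 2.1.** *Uniformly in $0\le\varepsilon\le1$,*
$$\|S_\varepsilon(t)f_j\|_2\lesssim e^{-c\varepsilon4^{j_-}t}\|f_j\|_2,\tag{2.3}$$
$$\|S_\varepsilon(t)f\|_{\mathfrak B_p^{0,k}}\lesssim(1+t)^{-\beta}\|f\|_{\mathcal Y},\tag{2.4}$$
$$\|(S_\varepsilon(t)-S_0(t))f\|_{\mathfrak B_p^{0,k-2}}\lesssim\varepsilon(1+t)^{1-\beta}\|f\|_{\mathcal Y}.\tag{2.5}$$

*Proof.* Let $r=|\xi|$ and $\nu=\varepsilon r^2$. The Fourier transforms $h,q$ of the real and imaginary parts of a solution obey $h'=-aq$ and $q'=ah-2\nu q$. For $\varepsilon>0$, put $\theta=\frac12\min\{\nu/a,a/\nu\}$. Then
$$\big(|h|^2+|q|^2-2\theta\operatorname{Re}(h\bar q)\big)'\le-(4\nu-2\theta a-4\theta\nu^2/a)|q|^2-\theta a|h|^2\le-\theta a(|h|^2+|q|^2).$$
Since $\theta a\ge\frac12\min\{\varepsilon r^2,\varepsilon^{-1}\}$, this proves (2.3).

We claim that, with $\mu_j=2^{(3-6/p)(j_++j_-/2)}$,
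$$\|S_\varepsilon(t)f_j\|_p+\frac{\|(S_\varepsilon(t)-S_0(t))f_j\|_p}{\varepsilon(1+t)4^{j_+}}\lesssim(1+t)^{-\beta}\mu_j\|f_j\|_{p'}.\tag{2.6}$$
Summing over $j$ then gives (2.4) and (2.5). The bound for $e^{\pm ita(\Lambda)}$, and hence for $S_0$, follows by interpolating Lemma A.1 with the $L^2$ isometry.

Fix a small $c_0$. If $\varepsilon4^j>c_0$, the computation above gives $L^2$ decay $e^{-ct}$. Bernstein's inequality then bounds the first term of (2.6). The second is bounded by the triangle inequality, since $1\lesssim\varepsilon4^{j}$.

If $\varepsilon4^j\le c_0$, then $\nu/a\le\varepsilon r$ is small. With $a_\varepsilon=\sqrt{a^2-\nu^2}$, the solution matrix equals $\sum_\pm e^{\pm ita}\mathfrak m^\varepsilon_\pm$, where
$$\mathfrak m_\pm^\varepsilon=\frac12e^{-\nu t\pm it(a_\varepsilon-a)}\left(\mathrm{Id}\mp\frac i{a_\varepsilon}\begin{pmatrix}\nu&-a\\a&-\nu\end{pmatrix}\right).$$
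All derivatives $(r\partial_r)^d(a_\varepsilon-a)$ are $O(\nu)$. Consequently, for $r\simeq2^j$,
$$|(r\partial_r)^d\mathfrak m_\pm^\varepsilon|\lesssim1,\qquad|(r\partial_r)^d(\mathfrak m_\pm^\varepsilon-\mathfrak m^0_\pm)|\lesssim\nu t+\nu/a\lesssim\varepsilon(1+t)4^{j_+}.$$
The localized multipliers have kernels with the same bounds in $L^1$, and (2.6) follows. ∎

### 2.2. Energy estimates

The next lemma is used for the approximate flow, for the correction, and for the inviscid limit. Put $\lambda_j=\min\{\varepsilon4^j,\varepsilon^{-1}\}$.

**Lemma 2.2.** *Let $j\ge0$, and let $\rho=1+\varrho$ with $\|\varrho\|_{W^{1,\infty}}\le\eta_0$, where $\eta_0$ is a small constant. For a Lipschitz field $w$, set*
$$D_t=\partial_t+w\cdot\nabla,\qquad A=\|\nabla w\|_\infty+\|\nabla\varrho\|_\infty+\|D_t\varrho\|_\infty.$$
*Suppose that $(n,v)$ has Fourier support in $2^{j-1}\le|\xi|\le2^{j+1}$ and solves*
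$$D_tn+\rho\operatorname{div}v=f,\qquad D_tv+K(\rho)\nabla n+\nabla\Lambda^{-2s}n-\varepsilon\mathcal Lv=g.$$

*(a) For $0\le\varepsilon\le1$, there is $E\simeq\|(n,v)\|_2$ with $E'\lesssim AE+\|(f,g)\|_2$.*

*(b) For $0<\varepsilon\le1$, there is $H\simeq\|(n,\varepsilon\nabla n,v)\|_2$ with*
$$H'+c\big(\lambda_jH+\varepsilon4^j\|v\|_2\big)\lesssim AH+(1+\varepsilon2^j)\|f\|_2+\|g\|_2.$$

*Proof.* Put $\psi=\Lambda^{-2s}n$ and $\Pi=K(\rho)\nabla n+\nabla\psi$. We have $\psi=Jn$, where $J$ is convolution with an even Schwartz kernel at scale $2^{-j}$, of $L^1$ norm $O(1)$. Hence
$$2\int\psi\,w\cdot\nabla n=\int n\,[J,w\cdot\nabla]n-\int n\psi\operatorname{div}w=O(A\|n\|_2^2).$$
For $\mathcal I=\int K(\rho)n^2+|\Lambda^{-s}n|^2$, integration by parts gives
$$
\begin{aligned}
\tfrac12\mathcal I'&=\int\rho v\cdot\Pi+O\big(A\|(n,v)\|_2^2+\|f\|_2\|n\|_2\big),\\
\tfrac12\Big(\int\rho|v|^2\Big)'&=-\int\rho v\cdot\Pi+\varepsilon\int\rho v\cdot\mathcal Lv+O\big(A\|v\|_2^2+\|g\|_2\|v\|_2\big).
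\end{aligned}
$$
Frequency localization and the smallness of $\varrho$ give $\int\rho v\cdot\mathcal Lv\le-c4^j\|v\|_2^2$. This proves (a), with $E^2=\mathcal I+\int\rho|v|^2$.

For (b), set $z=v+2\varepsilon\nabla n$. Since $\mathcal L-2\nabla\operatorname{div}=-\operatorname{curl}\operatorname{curl}$,
$$D_tz+\Pi=-\varepsilon\operatorname{curl}\operatorname{curl}v-2\varepsilon\nabla(\varrho\operatorname{div}v)-2\varepsilon\sum_i\nabla w_i\,\partial_in+g+2\varepsilon\nabla f.$$
We test this equation with $\rho z$ and use three facts:

- $\int\rho z\cdot\Pi\ge\int\rho v\cdot\Pi+\varepsilon\|\nabla n\|_2^2$, because $\int\nabla n\cdot\nabla\psi\ge0$ and $\|\nabla\psi\|_2\lesssim\|\nabla n\|_2$.
- $\int z\cdot\operatorname{curl}\operatorname{curl}v=\|\operatorname{curl}v\|_2^2\ge0$.
- $|\int\rho z\cdot\nabla f|\lesssim2^j\|z\|_2\|f\|_2$.

The remaining viscous terms are $O(\eta_0\varepsilon4^j\|v\|_2\|z\|_2)$. Put $H_0^2=2\mathcal I+\int\rho(|v|^2+|z|^2)$. The terms $\int\rho v\cdot\Pi$ cancel in its derivative, and $\varepsilon4^j\|(n,v)\|_2^2\gtrsim\lambda_jH_0^2$. Therefore
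$$H_0'+c\lambda_jH_0\lesssim AH_0+\eta_0\varepsilon4^j\|v\|_2+(1+\varepsilon2^j)\|f\|_2+\|g\|_2.$$

If $\varepsilon2^j\le1$, then $\varepsilon4^j\|v\|_2\lesssim\lambda_jH_0$, and we take $H=H_0$. Otherwise $2^j\|n\|_2\lesssim\lambda_jH_0$, so the equation for $v$ gives
$$\|v\|_2'+c\varepsilon4^j\|v\|_2\lesssim A\|v\|_2+\lambda_jH_0+\|g\|_2.$$
In this case take $H=H_0+\eta_1\|v\|_2$, with $\eta_0\ll\eta_1\ll1$. ∎

### 2.3. The normal form

Write $\mathcal N=\mathcal Q+\mathcal C$, where $\mathcal Q$ is quadratic and $\mathcal C=i\Lambda(\varrho\,G_2(\varrho))$, with $G_2$ smooth and vanishing to second order at $0$. Put $Z^+=Z$ and $Z^-=\bar Z$. Then $\mathcal Q$ is a finite sum of bilinear multipliers acting on pairs $(Z^{\iota_1},Z^{\iota_2})$. Their symbols have the form
$$a(|\xi|)\,e_0(\xi)e_1(\eta)e_2(\zeta),\qquad\xi=\eta+\zeta,\qquad|\partial^\alpha e_i(\xi)|\lesssim|\xi|^{-|\alpha|}.$$
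Divide each symbol by $i\Phi$, where
$$\Phi=a(|\xi|)-\iota_1a(|\eta|)-\iota_2a(|\zeta|).$$
This defines a real-bilinear operator $\mathcal T$ that does not depend on $\varepsilon$. By (2.1), $Y=Z+\mathcal T(Z,Z)$ solves
$$\partial_tY=(ia(\Lambda)+\varepsilon\mathcal A)Y+F,\qquad F=F^{\rm c}+\varepsilon F^{\rm v},\tag{2.7}$$
where
$$F^{\rm c}=\mathcal C+\mathcal T(\mathcal N,Z)+\mathcal T(Z,\mathcal N),\qquad F^{\rm v}=\mathcal T(\mathcal AZ,Z)+\mathcal T(Z,\mathcal AZ)-\mathcal A\mathcal T(Z,Z).$$

**Lemma 2.3.** *We have*
$$[\mathcal T(f,g)]_{k+3,1}\lesssim\|f\|_{\mathfrak B_2^{s-1,k+4}}\|g\|_{\mathfrak B_2^{s-1,k+4}},\tag{2.8}$$
$$\|\mathcal T(f,g)\|^2_{\mathfrak B_p^{0,k}}\lesssim\|f\|_{\mathfrak B_p^{0,k-2}}\|f\|_{\mathfrak B_2^{s-1,k+8}}\|g\|_{\mathfrak B_p^{0,k-2}}\|g\|_{\mathfrak B_2^{s-1,k+8}}.\tag{2.9}$$

*Proof.* Estimate (2.8) is Lemma A.2 with $r=1$ and $\sigma=k+3$. For (2.9), Bernstein's inequality gives $\|\mathcal T\|_{\mathfrak B_p^{0,k}}\lesssim[\mathcal T]_{k+1,p/2}$. Apply Lemma A.2 with $r=p/2$ and $\sigma=k+1$. Finally, the Cauchy–Schwarz inequality and $\|f_j\|_p\lesssim2^{\vartheta_0j}\|f_j\|_2$ give
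$$\|f\|^2_{\mathfrak B_p^{s-1,k+2}}\le\|f\|_{\mathfrak B_p^{0,k-2}}\|f\|_{\mathfrak B_p^{2s-2,k+6}}\lesssim\|f\|_{\mathfrak B_p^{0,k-2}}\|f\|_{\mathfrak B_2^{s-1,k+8}}.\qquad∎$$

### 2.4. Proof of Theorem 1.5

Let $\varepsilon>0$. On an interval $[0,T]$ of existence of the local solution (Appendix B), set
$$\mathcal M=\sup_{t\le T}\Big(\|Z(t)\|_{\mathfrak B_2^{-1,k+10}}+\omega(t)^{-1}\|Z(t)\|_{\mathfrak B_p^{0,k}}\Big).$$
This quantity is finite and continuous in $T$. At low frequencies, this follows from Duhamel's formula and $\|\mathcal N_j\|_2\lesssim2^{3j/2}\|Z\|_2^2$. It is $O(\delta)$ at $T=0$. Assuming that $\mathcal M$ is small, we prove $\mathcal M\lesssim\delta+\mathcal M^2$.

**Step 1: the nonlinearity and high frequencies.** For $j\le0$ we use $a(2^j)\simeq2^{(1-s)j}$, Hölder's inequality in $L^p\times L^2$, and Bernstein's inequality. For $j\ge0$ we use (B.1). This gives
$$\sup_{j\le0}2^{(s-1-3/p)j}\|\mathcal N_j\|_2+\|\mathcal N\|_{\mathfrak B_2^{s-1,k+9}}\lesssim\omega\mathcal M^2.\tag{2.10}$$
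Next apply $\Delta_j$ to (1.8), and use Lemma 2.2(a) with $w=u$. Here $A\lesssim\omega\mathcal M$, and the sources are commutators. The first bound in (B.5) yields
$$\|Z(t)\|^h_{k+10}\lesssim\delta+\mathcal M^2\int_0^t\omega\,d\tau\lesssim\delta+\mathcal M^2.\tag{2.11}$$

**Step 2: parabolic decay.** Use Duhamel's formula on $[t/2,t]$, with (2.3) and (2.10). In $\mathfrak B_2^{1+s,k+9}$, the free term is at most
$$C\mathcal M\Big(\sup_{j\le0}2^{(2+s)j}e^{-c\varepsilon4^jt}+e^{-c\varepsilon t}\Big)\lesssim\mathcal M(1+\varepsilon t)^{-1-s/2}.$$
The integral term is at most
$$C\omega(t)\mathcal M^2\sum_{j\le0}2^{(2+3/p)j}\min\{t,\varepsilon^{-1}4^{-j}\}\lesssim\min\{t,\varepsilon^{-1}\}\,\omega(t)\mathcal M^2,$$
where the term $j=0$ also accounts for the high frequencies. By (2.2),
$$\|Z(t)\|_{\mathfrak B_2^{1+s,k+9}}\lesssim\mathcal M(1+\varepsilon t)^{-b}.\tag{2.12}$$

**Step 3: the transformed source.** By (B.1) and (B.3),
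$$[\mathcal C]_{k+3,1}\lesssim\|\varrho\|_{B^{k+4}}\|G_2(\varrho)\|_{B^{k+4}}\lesssim\omega\mathcal M^3.$$
By (2.8) and (2.10), the other terms of $F^{\rm c}$ satisfy the same bound. For $F^{\rm v}$ we use, as in [14], the Leibniz rule
$$\Delta\mathcal T(Z,Z)=\mathcal T(\Delta Z,Z)+\mathcal T(Z,\Delta Z)+2\sum_i\mathcal T(\partial_iZ,\partial_iZ).$$
Together with (2.8) and the Cauchy–Schwarz inequality, it gives
$$[F^{\rm v}]_{k+3,1}\lesssim\|Z\|_{\mathfrak B_2^{1+s,k+6}}\|Z\|_{\mathfrak B_2^{s-1,k+4}}\lesssim(1+\varepsilon t)^{-b}\mathcal M^2.$$
Hence
$$[F]_{k+3,1}\lesssim\omega\mathcal M^2.\tag{2.13}$$

**Step 4: closing the estimate.** By (1.3) and (2.8), $\|Y(0)\|_{\mathcal Y}\lesssim\delta$. Equation (2.7), with (2.2), (2.4) and (2.13), gives
$$\|Y(t)\|_{\mathfrak B_p^{0,k}}\lesssim\omega(t)(\delta+\mathcal M^2).$$
By (2.9), $\|\mathcal T(Z,Z)\|_{\mathfrak B_p^{0,k}}\lesssim\omega\mathcal M^2$. So $Z$ satisfies the same bound as $Y$.

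For $j\le0$, apply (2.3) to (2.7), and use (2.8), (2.13) and Bernstein's inequality from $L^1$ to $L^2$. We obtain
$$\|Z_j(t)\|_2\lesssim\|Z_j(0)\|_2+2^{3j/2}\mathcal M^2\lesssim2^{\vartheta_0j}(\delta+\mathcal M^2).\tag{2.14}$$
Since $\vartheta_0>1$, this and (2.11) control the $\mathfrak B_2^{-1,k+10}$ norm. Thus $\mathcal M\lesssim\delta+\mathcal M^2$. A continuity argument gives global existence and (1.10).

To treat $\varepsilon=0$, fix the data and let $\varepsilon\to0$. The time derivatives are bounded in $B^{k+8}$, so a subsequence converges locally uniformly. The limit solves (1.8) with $\varepsilon=0$, and it inherits (1.10) by lower semicontinuity. Uniqueness in this class follows from (4.1) below with $\varepsilon=0$ and Gronwall's inequality.

**Step 5: $L^2$ decay.** Put $M_0=\delta+\|U_0\|_{\dot B^{-\vartheta}_{2,\infty}}$ and $y(t)=\|Z(t)\|_{H^{k+9}}$. By (2.14), $\|Z_j(t)\|_2\lesssim M_02^{\vartheta j}$ for $j\le0$. By (B.1), $\|\mathcal N\|_{H^{k+1}}\lesssim\delta\omega y$. Use Duhamel's formula on $[t/2,t]$ at low frequencies, and (2.12) at high frequencies. This gives
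$$y(t)\le C_\vartheta M_0(1+\varepsilon t)^{-\vartheta/2}+C\delta\sup_{[t/2,t]}y.$$
Multiplying by $(1+\varepsilon t)^{\vartheta/2}$ and taking the supremum over bounded intervals, we get $y\lesssim M_0(1+\varepsilon t)^{-\vartheta/2}$. Finally, (2.3) yields
$$\|\Lambda^\alpha Z(t)\|_{H^k}\lesssim(1+\varepsilon t)^{-\alpha/2}y(t/2)+\int_{t/2}^t(1+\varepsilon(t-\tau))^{-\alpha/2}\omega(\tau)y(\tau)\,d\tau.$$
Since $\omega\lesssim(1+t)^{-1}$ and $\alpha\le1$, this proves (1.11). ∎

## 3. Correction System

For $\sigma\in\{1/2,m\}$, define
$$
\begin{aligned}
X_\sigma&=\|V\|^\ell+\sum_{j\ge0}2^{\sigma j}\|(n_j,\varepsilon\nabla n_j,v_j)\|_2\simeq\|V\|_{B^\sigma}+\varepsilon\|n\|_{B^{\sigma+1}},\\
\mathcal D_\sigma&=\varepsilon\sum_{j<0}2^{5j/2}\|V_j\|_2+\sum_{j\ge0}2^{\sigma j}\big(\lambda_j\|(n_j,\varepsilon\nabla n_j)\|_2+\varepsilon4^j\|v_j\|_2\big).
\end{aligned}
$$
Write $X=X_{1/2}$ and $\mathcal D=\mathcal D_{1/2}$. Since $\lambda_j(1+\varepsilon2^j)^2\simeq\varepsilon4^j$, the definitions and the Cauchy–Schwarz inequality give
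$$\varepsilon\|v\|_{\dot B^{\sigma+2}}+\varepsilon\|V\|^h_{\sigma+1}\lesssim\mathcal D_\sigma,\qquad\varepsilon\|V\|^2_{\dot B^{\sigma+1}}\lesssim X_\sigma\mathcal D_\sigma.\tag{3.1}$$
Using $\dot B^{3/2}\subset L^\infty$, we deduce
$$
\begin{gathered}
\|n\|_{B^{3/2}}\lesssim X/\varepsilon,\qquad\|\nabla v\|_\infty\lesssim\mathcal D/\varepsilon,\\
\|V\|_\infty^2+\|V\|_\infty\|V\|_{\dot B^{\sigma+1}}\lesssim\varepsilon^{-1}(X\mathcal D_\sigma+X_\sigma\mathcal D).
\end{gathered}\tag{3.2}
$$
We work under the a priori assumption
$$X(t)+\int_0^t\mathcal D\,d\tau\le\eta\varepsilon,\tag{3.3}$$
where $\eta$ is a small constant. In particular, $n$ is small in $B^{3/2}$. By (1.2) and (1.10), the background satisfies $\|U\|_{B^{m+2}_{\infty,1}}\lesssim\delta\omega$. All source terms will be bounded by
$$\mathcal F_\sigma=(\delta\omega+\mathcal D/\varepsilon)X_\sigma+(\delta+X/\varepsilon)\mathcal D_\sigma+\varepsilon\delta\omega\|U\|_{B^m}.$$

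### 3.1. High frequencies

**Proposition 3.1.** *Under (3.3), there are $H_j\simeq\|(n_j,\varepsilon\nabla n_j,v_j)\|_2$ and $\pi_j\ge0$, for $j\ge0$, such that*
$$H_j'+c\big(\lambda_jH_j+\varepsilon4^j\|v_j\|_2\big)\lesssim\pi_j,\qquad\sum_{j\ge0}2^{\sigma j}\pi_j\lesssim\mathcal F_\sigma.$$

*Proof.* Put $w=u+v$ and $\kappa=K(\rho+n)-K(\rho)$. The pair $(n_j,v_j)$ solves the system of Lemma 2.2 with
$$
\begin{aligned}
f={}&-\Delta_j(v\cdot\nabla\varrho+n\operatorname{div}u+n\operatorname{div}v)-[\Delta_j,w\cdot\nabla]n-[\Delta_j,\varrho]\operatorname{div}v,\\
g={}&-\Delta_j\big(v\cdot\nabla u+\kappa\nabla\varrho+\kappa\nabla n-\varepsilon I(\varrho+n)\mathcal L(u+v)\big)\\
&-[\Delta_j,w\cdot\nabla]v-[\Delta_j,K(\rho)]\nabla n.
\end{aligned}
$$
We have $D_t\varrho=-\rho\operatorname{div}u+v\cdot\nabla\varrho$ and $\|v\|_\infty\lesssim X+\mathcal D/\varepsilon$. Hence $A\lesssim\delta\omega+\mathcal D/\varepsilon$, and the terms $AH_j$ are acceptable. It remains to estimate $f$ and $g$ at regularity $\sigma$, and $\varepsilon f$ at regularity $\sigma+1$.

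The function $\kappa$ is $n$ times a smooth function of $(\varrho,n)$. By (B.1) and (B.3),
$$\|\kappa\|_\infty\lesssim\|n\|_\infty,\qquad\|\kappa\|_{B^\sigma}\lesssim\|n\|_{B^\sigma},\qquad\|\kappa\|_{\dot B^{\sigma+1}}\lesssim\|n\|_{\dot B^{\sigma+1}}+\|n\|_\infty.$$

*Terms with a background coefficient.* These are $v\cdot\nabla\varrho$, $n\operatorname{div}u$, $v\cdot\nabla u$, $\kappa\nabla\varrho$, and the commutators with $u$, $\varrho$ and $K(\rho)$. By (B.3) and the third bound in (B.5), they contribute at most
$$C\delta\omega\big(\|V\|_{B^\sigma}+\varepsilon\|(n,v)\|_{B^{\sigma+1}}\big)\lesssim\delta\omega(X_\sigma+\mathcal D_\sigma).$$

*Quadratic terms.* These are $n\operatorname{div}v$, $\kappa\nabla n$, and the commutators with $v$. Use (B.2) and the second bound in (B.5). At regularity $\sigma$, they contribute at most a constant times
$$\|V\|_\infty\|V\|_{\dot B^{\sigma+1}}+\|V\|_\infty^2+\|\nabla v\|_\infty X_\sigma.$$
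At regularity $\sigma+1$, use (B.1) in place of (B.2). The quadratic terms of $\varepsilon f$ contribute at most a constant times
$$\varepsilon\|n\|_\infty\|v\|_{\dot B^{\sigma+2}}+\varepsilon\|\nabla v\|_\infty\|n\|_{\dot B^{\sigma+1}}.$$
By (3.1) and (3.2), both expressions are $O(\varepsilon^{-1}(X\mathcal D_\sigma+X_\sigma\mathcal D))$.

*Viscous terms.* By (B.1) and (B.2),
$$
\begin{aligned}
\varepsilon\|I(\varrho+n)\mathcal Lv\|_{\dot B^\sigma}&\lesssim\varepsilon\|\varrho+n\|_\infty\|v\|_{\dot B^{\sigma+2}}+\varepsilon\|\nabla v\|_\infty\|\varrho+n\|_{\dot B^{\sigma+1}}\\
&\lesssim(\delta+X/\varepsilon)\mathcal D_\sigma+(\delta+X_\sigma/\varepsilon)\mathcal D.
\end{aligned}
$$
By (B.3), $\varepsilon\|I(\varrho+n)\mathcal Lu\|_{B^\sigma}\lesssim\varepsilon\delta\omega(\|U\|_{B^m}+X_\sigma)$. Each of these bounds is $O(\mathcal F_\sigma)$. ∎

### 3.2. Low frequencies

The constant-coefficient part of (1.12) acts by $S_\varepsilon(t)$ on the compressible unknowns, and by $e^{\varepsilon t\Delta}$ on $\mathcal Pv$. By (2.3), for $j<0$ and $t_0\le t$,
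$$\|V_j(t)\|_2\lesssim e^{-c\varepsilon4^j(t-t_0)}\|V_j(t_0)\|_2+\int_{t_0}^te^{-c\varepsilon4^j(t-\tau)}\big(\|R^1_j\|_2+\|R^2_j\|_2\big)d\tau.\tag{3.4}$$
Here $R^1=(\Lambda^{1-s}(\varrho v+nu),g^1)$ and $R^2=(\Lambda^{1-s}(nv),g^2)$, with
$$
\begin{aligned}
g^1={}&-\operatorname{div}(u\otimes v)+v\operatorname{div}u-v\cdot\nabla u-\nabla\big[G(\varrho+n)-G(\varrho)-G(n)\big]\\
&+\varepsilon\big(I(\varrho+n)-I(n)\big)\mathcal Lv+\varepsilon I(\varrho+n)\mathcal Lu,\\
g^2={}&-v\cdot\nabla v-G'(n)\nabla n+\varepsilon I(n)\mathcal Lv.
\end{aligned}
$$
For $0\le\vartheta\le3/2$, put $\mathcal K_\vartheta=X+\sup_{j<0}2^{-\vartheta j}\|V_j\|_2$.

**Proposition 3.2.** *Under (3.3),*
$$\|R^1\|^\ell\lesssim\delta\omega\big(X+\mathcal D+\varepsilon\|U\|_2\big),\qquad\|R^2\|^\ell\lesssim X\mathcal D/\varepsilon,\tag{3.5}$$
$$\sup_{j<0}2^{-3j/2}\|R^1_j\|_2\lesssim X\|\nabla U\|_{H^1}+\varepsilon\|U\|_{H^2}^2+\mathcal D,\tag{3.6}$$
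$$\sup_{j<0}2^{-\vartheta j}\|R^2_j\|_2\lesssim\mathcal K_\vartheta\mathcal D/\varepsilon.\tag{3.7}$$

*Proof.* We have $|G(\varrho+n)-G(\varrho)-G(n)|\lesssim|\varrho||n|$ and $|I(\varrho+n)-I(n)|\lesssim|\varrho|$. Outer derivatives are bounded at low frequencies, and $\varepsilon\|\nabla^2v\|_2\lesssim X+\mathcal D$. Placing a background factor in $L^\infty$ in each term gives the first bound in (3.5).

For (3.6), the Sobolev form of (B.4) gives
$$\|\varrho v+nu\|_{\dot H^{-1/2-s}}\lesssim\|\varrho\|_{\dot H^{1-s}}\|v\|_2+\|n\|_{\dot H^{-s}}\|u\|_{\dot H^1}\lesssim X\|\nabla U\|_2.$$
The two terms of $g^1$ with an outer derivative are derivatives of functions whose $L^{3/2}$ norm is $O(\|U\|_6X)$. Bernstein's inequality gives them the factor $2^{3j/2}$. The other terms of $g^1$ are estimated in $L^1$, by the product of two $L^2$ norms. The only one that needs more work is bounded, using interpolation and Young's inequality, by
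$$\varepsilon\|\varrho\|_2\|\nabla^2v\|_2\lesssim\varepsilon\|U\|_2X^{1/5}(\mathcal D/\varepsilon)^{4/5}\lesssim\varepsilon\|U\|_2^2+\mathcal D.$$
This proves (3.6).

For $R^2$, let $1/r=1/2+\vartheta/3$. We use (B.4), the embedding $\dot B^{3/2-\vartheta}\subset L^{3/\vartheta}$, and the bounds
$$\|\nabla^2v\|_2\lesssim\|v\|_{\dot B^1}+\mathcal D/\varepsilon,\qquad\|n\|_{3/\vartheta}\lesssim X/\varepsilon.$$
They give
$$\|nv\|_{\dot B^{1-s-\vartheta}}+\|g^2\|_r\lesssim\|V\|_{\dot B^{3/2-\vartheta}}\|V\|_{\dot B^1}+X\mathcal D/\varepsilon.\tag{3.8}$$

Split both norms of $V$ at $j=0$. For $j<0$ we have $\|V_j\|_2\lesssim\min\{2^{\vartheta j}\mathcal K_\vartheta,\,2^{-5j/2}\mathcal D/\varepsilon\}$. The exponents $3/2-\vartheta$ and $1$ lie strictly between $-\vartheta$ and $5/2$, and their sum is $5/2-\vartheta$. By interpolation, the product of the two low parts is $O(\mathcal K_\vartheta\mathcal D/\varepsilon)$.

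A low part times a high part is $O(\mathcal K_\vartheta\|V\|^h_{3/2})$. The product of the high parts is $O((\|V\|^h_{3/2})^2)$. By (3.1), both are $O(\mathcal K_\vartheta\mathcal D/\varepsilon)$.

Now Bernstein's inequality and (3.8) give (3.7). The case $\vartheta=0$ of (3.8) gives the second bound in (3.5). ∎

### 3.3. Proof of Theorem 1.6

**Step 1: global existence.** Combine Proposition 3.1 with (3.4) and (3.5). For the low-frequency part of $\mathcal D_\sigma$, integrate (3.4) in time and use $\sum_{j<0}2^{j/2}\|f_j\|_2\lesssim\|f\|^\ell$. We obtain
$$\sup_{[t_0,t]}X_\sigma+\int_{t_0}^t\mathcal D_\sigma\lesssim X_\sigma(t_0)+\int_{t_0}^t\mathcal F_\sigma.$$
By (2.2) and (3.3),
$$\int_{t_0}^t\mathcal F_\sigma\lesssim(\delta+\eta)\Big(\sup_{[t_0,t]}X_\sigma+\int_{t_0}^t\mathcal D_\sigma\Big)+\varepsilon\delta\sup_{[t_0,t]}\|U\|_{B^m}.\tag{3.9}$$
For $\eta$ and $\delta$ small, the first term is absorbed, and
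$$\sup_{[t_0,t]}X_\sigma+\int_{t_0}^t\mathcal D_\sigma\lesssim X_\sigma(t_0)+\varepsilon\delta\sup_{[t_0,t]}\|U\|_{B^m}.\tag{3.10}$$

Take $t_0=0$ and $\sigma=1/2$. By (1.4), the right-hand side is $O(\delta\varepsilon)$. For $\delta\ll\eta$ this improves (3.3), which therefore holds throughout the lifespan with $\eta=C\delta$. Taking $\sigma=m$ gives $X_m\lesssim E_\varepsilon$. The local solution thus extends globally, and the first two bounds of the theorem follow.

**Step 2: the negative norm.** Apply (1.11) with $\vartheta=\vartheta_0>1$. This gives
$$\int_0^\infty\big(\|\nabla U\|_{H^1}+\|U\|^2_{H^2}\big)dt\lesssim\varepsilon^{-1}.$$
Since $X+\int_0^\infty\mathcal D\lesssim\varepsilon$, estimates (3.5) and (3.6) imply
$$\int_0^\infty\|R^1_j\|_2\,dt\lesssim\min\{\varepsilon,2^{3j/2}\}\le\varepsilon^{1-2\vartheta/3}2^{\vartheta j}\qquad(j<0).$$
The quantity $\mathcal K_\vartheta$ is locally bounded in time, by (3.4) and by (3.8) with $\vartheta=3/2$. By (3.4) and (3.7),
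$$\mathcal K_\vartheta(t)\lesssim E_{\varepsilon,\vartheta}+\int_0^t\mathcal K_\vartheta\,\mathcal D\,\varepsilon^{-1}d\tau.$$
Gronwall's inequality gives $\mathcal K_\vartheta\lesssim E_{\varepsilon,\vartheta}$.

**Step 3: decay.** Use (3.4) and Proposition 3.1 on $[t/2,t]$. Since $\lambda_j\ge\varepsilon$ for $j\ge0$,
$$X_m(t)\le C_\vartheta\mathcal K_\vartheta(t/2)(1+\varepsilon t)^{-\vartheta/2}+Ce^{-c\varepsilon t}X_m(t/2)+C\int_{t/2}^t\mathcal F_m.$$
Insert (3.9) with $\eta=C\delta$, then (3.10) and (1.11). Since $X_m\lesssim E_\varepsilon\le E_{\varepsilon,\vartheta}$, we find
$$X_m(t)\le C_{M,\vartheta}E_{\varepsilon,\vartheta}(1+\varepsilon t)^{-\vartheta/2}+C\delta X_m(t/2).$$
The last constant is independent of $M$ and $\vartheta$. Absorbing that term as in Step 5 of Section 2.4 gives $X_m\lesssim E_{\varepsilon,\vartheta}(1+\varepsilon t)^{-\vartheta/2}$. Hence $X_m\lesssim r_\varepsilon$. ∎

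## 4. Inviscid Limit to the Euler–Riesz System

### 4.1. Proof of Theorem 1.7

Tildes denote quantities associated with $\varepsilon=0$. Both solutions satisfy (1.10) with the weight $\omega$ of the viscous one. Put $W=Z-\widetilde Z$, and set
$$y(t)=\|W(t)\|_{\mathfrak B_2^{s-1,k+8}},\qquad\Gamma=\varepsilon+\sup_{t\ge0}\|W(t)\|_{\mathfrak B_p^{0,k-2}}<\infty.$$

**Step 1: linear growth in $L^2$.** The pair $(n_*,v_*)=(\varrho-\widetilde\varrho,u-\widetilde u)$ solves
$$
\begin{aligned}
\partial_tn_*+u\cdot\nabla n_*+\rho\operatorname{div}v_*&=-v_*\cdot\nabla\widetilde\varrho-n_*\operatorname{div}\widetilde u,\\
\partial_tv_*+u\cdot\nabla v_*+K(\rho)\nabla n_*+\nabla\Lambda^{-2s}n_*&=-v_*\cdot\nabla\widetilde u-(K(\rho)-K(\widetilde\rho))\nabla\widetilde\varrho+\varepsilon\mathcal Lu.
\end{aligned}
$$
For $j\ge0$, apply Lemma 2.2(a) with zero viscosity, treating $\varepsilon\mathcal Lu$ as a source. By (B.1) and the first bound in (B.5), the sources at regularity $k+8$ are at most
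$$C\big(\delta\omega y+\delta\|(n_*,v_*)\|_{W^{1,\infty}}+\delta\varepsilon\big).$$
For $j<0$, use the equation $\partial_tW=ia(\Lambda)W+\varepsilon\mathcal AZ+\mathcal N-\widetilde{\mathcal N}$. As in (2.10),
$$\|\mathcal N_j-\widetilde{\mathcal N}_j\|_2\lesssim2^{(1-s+3/p)j}\delta\|(n_*,v_*)\|_p.$$
Since $W(0)=0$, we conclude that
$$y(t)\lesssim\delta\int_0^t\big(\omega y+\|W\|_{\mathfrak B_p^{0,k-2}}+\varepsilon\big)d\tau.\tag{4.1}$$
Gronwall's inequality and (2.2) give
$$y(t)\lesssim\delta t\,\Gamma,\qquad\omega(t)y(t)\lesssim\delta\Gamma.\tag{4.2}$$

**Step 2: differences of the nonlinear terms.** The low-frequency bound above, (B.1) and (4.2) give
$$\|\mathcal N-\widetilde{\mathcal N}\|_{\mathfrak B_2^{s-1,k+4}}\lesssim\delta\Gamma+\delta\omega y\lesssim\delta\Gamma.$$
Write
$$\mathcal T(\mathcal N,Z)-\mathcal T(\widetilde{\mathcal N},\widetilde Z)=\mathcal T(\mathcal N-\widetilde{\mathcal N},Z)+\mathcal T(\widetilde{\mathcal N},W).$$
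By (2.8) and (2.10), its $[\,\cdot\,]_{k+3,1}$ norm is $O(\delta^2\Gamma+\delta^2\omega y)$. The symmetric term is treated in the same way.

Next, $\mathcal C-\widetilde{\mathcal C}=i\Lambda(n_*G_3(\varrho,\widetilde\varrho))$, where $G_3$ is smooth and vanishes to second order at the origin. By (B.1) and (B.3), its norm is $O(\delta^2\omega y)$. Finally, $[\varepsilon F^{\rm v}]_{k+3,1}\lesssim\varepsilon\delta^2$. Altogether,
$$[F-\widetilde F]_{k+3,1}\lesssim\delta^2\Gamma.\tag{4.3}$$

For the boundary terms of the normal form, (2.9) and (4.2) give
$$\|\mathcal T(Z,Z)-\mathcal T(\widetilde Z,\widetilde Z)\|_{\mathfrak B_p^{0,k}}\lesssim(\Gamma y)^{1/2}(\delta^2\omega)^{1/2}\lesssim\delta\Gamma.\tag{4.4}$$

**Step 3: conclusion.** The operator $\mathcal T$ does not depend on $\varepsilon$, so $Y(0)=\widetilde Y(0)$. Therefore
$$
\begin{aligned}
(Y-\widetilde Y)(t)={}&(S_\varepsilon-S_0)(t)Y(0)+\int_0^t(S_\varepsilon-S_0)(t-\tau)\widetilde F(\tau)\,d\tau\\
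&+\int_0^tS_\varepsilon(t-\tau)(F-\widetilde F)(\tau)\,d\tau.
\end{aligned}
$$
We estimate this in $\mathfrak B_p^{0,k-2}$, using $\beta>1$. By (2.5) and $[\widetilde F]_{k+3,1}\lesssim\delta^3\omega$, the first two terms are $O(\delta\varepsilon)$. By (2.4) and (4.3), the third is $O(\delta^2\Gamma)$. Adding (4.4), we obtain
$$\Gamma-\varepsilon\lesssim\delta\varepsilon+\delta\Gamma.$$
For small $\delta$, this gives $\Gamma-\varepsilon\lesssim\delta\varepsilon$. ∎

### 4.2. Optimality of the rate

We prove (1.6). Put $d_\varepsilon=\sup_{0\le t\le1}\|U^\varepsilon-\widetilde U\|_q$, and suppose that $d_\varepsilon=o(\varepsilon)$ along a sequence $\varepsilon\to0$. By Theorems 1.5 and 1.6, $U^\varepsilon$ is bounded in $L^\infty\cap H^1$.

Subtract the conservative momentum equations for $U^\varepsilon$ and $\widetilde U$, and test with $\chi\in C_c^\infty((0,1)\times\mathbb R^3;\mathbb R^3)$. The momentum, convection and pressure terms contribute $O(d_\varepsilon)$. So does $(\rho^\varepsilon-\widetilde\rho)\nabla\widetilde\phi$, since $\nabla\widetilde\phi$ is bounded in $L^2$. For the rest of the force,
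$$\Big|\int\rho^\varepsilon\chi\cdot\nabla(\phi^\varepsilon-\widetilde\phi)\,dx\Big|\le d_\varepsilon\|\Lambda^{-s}\operatorname{div}(\rho^\varepsilon\chi)\|_{q'}\lesssim d_\varepsilon\|\rho^\varepsilon\chi\|_{W^{1,q'}}\lesssim d_\varepsilon.$$
The middle inequality follows by summing dyadic blocks, because $0<1-s<1$.

Thus $\varepsilon\iint u^\varepsilon\cdot\mathcal L\chi=O(d_\varepsilon)$. Dividing by $\varepsilon$ and passing to the limit gives $\mathcal L\widetilde u=0$ for $0<t<1$. As $\widetilde u\in L^2$, it vanishes there. The velocity equation then reads $K(\widetilde\rho)\nabla\widetilde\varrho+\nabla\Lambda^{-2s}\widetilde\varrho=0$. Testing with $\nabla\widetilde\varrho$ gives $\widetilde\varrho=0$. Hence $U_0=0$, a contradiction. This completes the proof of Theorem 1.1. ∎

## Appendix A. Properties of the Phase Functions

The function $a$ is increasing, and $a(r)/r$ is decreasing. We have $a(r)\simeq r^{1-s}$ for $r\le1$ and $a(r)\simeq r$ for $r\ge1$. Moreover, $ra'\simeq a$ and $|(r\partial_r)^da|\lesssim a$ for every $d$, and
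$$a''(r)=\frac{s\,[(2s-1)r^{2s}-(1-s)]}{r^{1+s}(1+r^{2s})^{3/2}}.\tag{A.1}$$
The first lemma is a dyadic form of estimates in [3, 8]. We include the proof.

**Lemma A.1.** *For $j\in\mathbb Z$ and $t\ge0$,*
$$\|e^{\pm ita(\Lambda)}f_j\|_\infty\lesssim(1+t)^{-\alpha_s}2^{3j_++3j_-/2}\|f_j\|_1.$$

*Proof.* Put $R=2^j$, $\tau=ta(R)$, $a_R(r)=a(Rr)/a(R)$ and $y=R|x|$. For a fixed $\varphi\in C_c^\infty(0,\infty)$, the kernel is a constant multiple of
$$R^3\int e^{\pm i\tau a_R(r)}\frac{\sin(yr)}{yr}\varphi(r)\,dr.$$
The integral is $O(1)$, so assume $\tau\ge1$.

If $y\le c\tau$, write $\sin(yr)/(yr)=\frac12\int_{-1}^1e^{iyr\theta}d\theta$. Since $a_R'\simeq1$, two integrations by parts give $O(\tau^{-2})$.

If $y>c\tau$, the factor $1/y$ is $O(\tau^{-1})$. By (A.1), $|a_R''|\gtrsim(1+R)^{-2}$ on the support of $\varphi$, except for finitely many $j$ when $s>1/2$. Van der Corput's lemma [13] then gives $O((1+R)\tau^{-3/2})$. For the exceptional $j$, the zero of $a''$ is simple. Splitting the interval and using the third derivative near that zero gives $O(\tau^{-4/3})$.

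The kernel is therefore $O(R^3\min\{1,(1+R)\tau^{-\alpha_s}\})$. The claim follows, since $1<\alpha_s\le3/2$. ∎

**Lemma A.2.** *For $\sigma\ge6$ and $1\le r<\infty$,*
$$[\mathcal T(f,g)]_{\sigma,r}\lesssim\|f\|_{\mathfrak B_{2r}^{s-1,\sigma+1}}\|g\|_{\mathfrak B_{2r}^{s-1,\sigma+1}}.$$

*Proof.* We first bound $\Phi$ from below, using the monotonicity of $\mathfrak q(r)=a(r)/r$ as in [3, 6]. Let $r_1\le r_2\le r_3$ be the lengths of $\xi,\eta,\zeta$, so that $r_3\le r_1+r_2$. Then
$$a(r_1)+a(r_2)-a(r_3)\ge r_1\big(\mathfrak q(r_1)-\mathfrak q(2r_1)\big)\simeq r_1^{1-s}(1+r_1)^{-s}.$$
Up to an overall sign, every other signed sum of the $a(r_i)$ is at least $a(r_1)$. Hence $|\Phi|\gtrsim r_1^{1-s}(1+r_1)^{-s}$.

Localize $\xi,\eta,\zeta$ at scales $2^j,2^{j_1},2^{j_2}$. Let $d$ and $e$ be the smallest and the largest of the three indices. The two largest indices differ by $O(1)$. After a linear change of variables,
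$$\Phi=\pm a(|\eta'+\zeta'|)\pm a(|\eta'|)\pm a(|\zeta'|),\qquad|\zeta'|\simeq2^d,\quad|\eta'|\simeq|\eta'+\zeta'|\simeq2^e.$$
Consider the scaled derivatives $2^d\partial_{\zeta'}$ and $2^e\partial_{\eta'}$. There are three cases.

- If $d\ge e-10$, all scaled derivatives of $\Phi$ are $O(a(2^d))$.
- If $d<e-10$ and the first two signs differ, write the corresponding difference as $\int_0^1\zeta'\cdot\nabla[a(|\cdot|)](\eta'+\theta\zeta')\,d\theta$. Its scaled derivatives are $O(2^{d-e}a(2^e))$. So those of $\Phi$ are again $O(a(2^d))$.
- If $d<e-10$ and the first two signs agree, then $|\Phi|\simeq a(2^e)$, and the scaled derivatives are $O(a(2^e))$.

Put $\mu=2^{(1-s)d_-+(1-2s)d_+}$ and $L=2^{2sd_+}\simeq a(2^d)/\mu$. In each case, scaled derivatives of order $N\le4$ of the localized symbol $1/\Phi$ are $O(\mu^{-1}L^N)$.

The $L^1$ norm of its inverse Fourier transform $\mathsf K$ is invariant under linear changes of variables. In the scaled variables on $\mathbb R^6$, Plancherel's theorem gives
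$$\|\mathsf K\|_1\lesssim L^3\|\mathsf K\|_2+L^{-1}\||x|^4\mathsf K\|_2\lesssim\mu^{-1}L^3\le2^{(s-1)d_-+7d_+}.$$
The factors $e_i$ act boundedly on dyadic blocks. Therefore
$$\|\Delta_j\mathcal T(f_{j_1},g_{j_2})\|_r\lesssim a(2^j)\,2^{(s-1)d_-+7d_+}\|f_{j_1}\|_{2r}\|g_{j_2}\|_{2r}.$$

By symmetry assume $j_1\ge j_2$, so that $j\le j_1+3$. Multiply by $2^{\sigma j_+}$. If $d=j_2$, the coefficient is at most a constant times
$$2^{(\sigma+1)(j_1)_+}\,2^{(s-1)(j_2)_-+7(j_2)_+}.$$
If $d=j$, it is $O(2^{(\sigma+8)j_+})$, which is $O(2^{(\sigma+1)(j_1)_++7(j_2)_+})$. Since $\sigma+1\ge7$, summation over $j_1,j_2$ finishes the proof. ∎

## Appendix B. Some Useful Inequalities

The following estimates are standard consequences of Bony's decomposition; see [1, Chapter 2]. Let $\sigma>0$, and let $E$ be one of $\dot B^\sigma$, $B^\sigma$, $H^\sigma$, $B^\sigma_{\infty,1}$. Let $\Psi$ be smooth near $0$ with $\Psi(0)=0$. Then
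$$\|fg\|_E\lesssim\|f\|_\infty\|g\|_E+\|g\|_\infty\|f\|_E,\qquad\|\Psi(f)\|_E\lesssim\|f\|_E,\tag{B.1}$$
where the second estimate is for $f$ small in $L^\infty$. Next,
$$\|f\nabla g\|_{\dot B^\sigma}\lesssim\|f\|_\infty\|g\|_{\dot B^{\sigma+1}}+\|g\|_\infty\|f\|_{\dot B^{\sigma+1}},\tag{B.2}$$
$$
\begin{gathered}
\|fg\|_{B^\sigma}\lesssim\|f\|_{B^\sigma_{\infty,1}}\|g\|_{B^\sigma},\qquad\|fg\|_{B^\sigma_{1,1}}\lesssim\|f\|_{B^\sigma}\|g\|_{B^\sigma},\\
\|fg\|_{B^{1/2}}\lesssim\|f\|_{B^{3/2}}\|g\|_{B^{1/2}}.
\end{gathered}\tag{B.3}
$$
If $\sigma_1,\sigma_2\le3/2$ and $\sigma_1+\sigma_2>0$, then
$$\|fg\|_{\dot B^{\sigma_1+\sigma_2-3/2}}\lesssim\|f\|_{\dot B^{\sigma_1}}\|g\|_{\dot B^{\sigma_2}}.\tag{B.4}$$
The same holds with $\dot H$ in place of $\dot B$ when $\sigma_1,\sigma_2<3/2$.

For commutators, with $\sigma>0$,
$$
\begin{aligned}
\sum_{j\ge0}2^{\sigma j}\|[\Delta_j,g]\nabla f\|_2\lesssim{}&\|\nabla g\|_\infty\|f\|_{\dot B^\sigma}\\
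&+\min\big\{\|\nabla f\|_\infty\|g\|_{\dot B^\sigma},\ \|f\|_\infty\|g\|_{\dot B^{\sigma+1}},\ \|f\|_2\|g\|_{B^{\sigma+1}_{\infty,1}}\big\}.
\end{aligned}\tag{B.5}
$$
To see this, let $T$ and $R$ denote the paraproduct and the remainder, and write
$$[\Delta_j,g]\nabla f=[\Delta_j,T_g]\nabla f+\Delta_jR(g,\nabla f)-(g-T_g)\nabla f_j+\Delta_jT_{\nabla f}g.$$
The first three terms are bounded in $L^2$ by $C\|\nabla g\|_\infty\sum_{i\ge j-5}\|f_i\|_2$, which is summable against $2^{\sigma j}$. Hölder's and Bernstein's inequalities, applied to the last term, give the three alternatives.

Finally, we recall the local theory at fixed $\varepsilon>0$, which comes from the usual iteration between a transport equation and a parabolic equation [1, Chapter 10]. Assume that $\Lambda^{-s}\varrho_0\in L^2$ and that $\varrho_0$ is small in $B^{3/2}$.

- System (1.1) is locally well posed for $(\varrho_0,u_0)\in B^{m+1}\times B^m$, with $u^\varepsilon\in L^1_tB^{m+2}$.
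- System (1.8) is locally well posed for data in $B^{k+10}\times B^{k+10}$.

In both cases the lifespan is bounded below in terms of $\varepsilon$ and these norms. The Riesz force enters the iteration in the same way as the pressure, because
$$\|\nabla\Lambda^{-2s}\varrho\|_{B^\sigma}\lesssim\|\varrho\|_{B^{\sigma+1}}+\|\Lambda^{-s}\varrho\|_2,\qquad\partial_t\Lambda^{-s}\varrho=-\Lambda^{-s}\operatorname{div}(\rho u).$$
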